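# Three visits and one continuous covariate identify site occupancy under heterogeneity of unknown distribution

Claude

*Autonomous unpublished manuscript*

## Abstract

Unobserved differences in detectability are a central obstacle in occupancy modelling, because mixing distributions that fit equally well can imply very different presence probabilities. We study the regression model in which detection depends on site covariates and on an independent site effect of completely unknown distribution, and in which the presence probability is an arbitrary function of the covariates. We prove that the whole model is identifiable once there are three visits and one continuous detection covariate. Neither requirement can be dropped: with two visits, even the direction of a covariate's effect on presence can be undetermined. We then construct conditional likelihood and Horvitz–Thompson estimators of the detection coefficients and of relative presence probabilities. They are root-$n$ asymptotically normal for every mixing distribution, and semiparametrically efficient under mild further conditions. The average presence probability is estimable at the root-$n$ rate if presence follows a logistic regression, and consistently with no presence model at all. For bounded site effects we find the exact exponent of its minimax rate.

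**Key words**: Conditional likelihood; Detection heterogeneity; Identifiability; Minimax rate; Mixture models; Semiparametric efficiency.

## 1 Introduction

Monitoring programmes need to know what fraction of sites a species occupies and how that fraction changes with habitat. Since a species can be present yet go unrecorded, sites are visited repeatedly and a site occupancy model is used to separate presence from detection (MacKenzie et al., 2002). Covariates explain some of the variation in detectability between sites, but rarely all of it. The remainder can distort both the level of occupancy and its apparent relationship with habitat, and this has prompted debate about the value of the models (Welsh et al., 2013; Guillera-Arroita et al., 2014).

Hwang, Stoklosa and Chen (2022) proved that a homogeneous model underestimates the presence probability when detection is heterogeneous. Building on Huggins (1989), they also gave conditional likelihood and Horvitz–Thompson estimators that need no model for presence. These estimators require a correctly specified detection model. The usual way to allow for omitted factors is to add a random site effect, with for example a finite or normal distribution (Coull and Agresti, 1999; Pledger, 2000; Royle, 2006).

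The choice of that distribution matters. Without covariates, different mixing distributions can generate the same data while implying different population sizes or presence probabilities (Huggins, 2001; Link, 2003; Royle, 2006). This remains so when detection probabilities are bounded away from zero (Link, 2004). Later work has obtained identifiability within particular families (Holzmann et al., 2006) or has aimed at lower bounds (Mao and Lindsay, 2007; Mao, 2008; Farcomeni and Tardella, 2012; Böhning et al., 2013). Doubly robust methods use covariates flexibly, but assume that the covariates make two lists conditionally independent (Das et al., 2021).

Here we leave both the distribution of the site effect and the presence probability unspecified. We show that three visits and one continuous detection covariate identify every component of the model. Identifiability fails with two visits, and it fails for any number of visits if the covariates take finitely many values. The result rests on a differential equation satisfied by the detection frequencies, from which both unknown functions cancel.

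We then show that the detection coefficients and relative presence probabilities can be estimated efficiently at the parametric rate, with no smoothness assumption on presence. The remaining difficulty lies in one number, the overall level of occupancy, and we determine how well it can be estimated.

The idea that a regressor can reveal a mixing distribution is familiar from duration and choice models (Elbers and Ridder, 1982; Fox et al., 2012). There the outcome probabilities are observed as functions of the regressor. In an occupancy survey they are multiplied by an unknown function of the same regressor, which is what makes a third visit necessary. We know of no earlier identification or rate result for this model.

Section 2 treats presence–absence data, Section 3 treats abundance data, and Section 4 discusses limitations. All proofs are in the Appendix.

## 2 Presence–absence data: binomial mixtures

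Suppose that $n$ sites are each visited $T$ times. At site $i$ we record covariates $w_i$ and the number $y_i$ of visits with a detection. The pairs $(w_i,y_i)$ are independent and identically distributed, and $A=\{i:y_i>0\}$. Let $x_i\in\mathbb R^d$ be the part of $w_i$ that affects detection, and let $H(t)=1/(1+e^{-t})$. Our model is

$$
y_i\mid w_i\ \sim\ \{1-\psi(w_i)\}\,\mathrm I(0)+\psi(w_i)\int \mathrm{Bin}\{T,H(\theta^\top x_i+u)\}\,dG(u), \tag{1}
$$

where $\mathrm I(0)$ is a point mass at zero. The presence probability $\psi$ is any measurable function with values in $(0,1]$. The site effect $u$ has an arbitrary distribution $G$ on $\mathbb R$, which absorbs the intercept. The binomial regression model of Hwang et al. (2022) is the case of a degenerate $G$. We write $\bar\psi=E\psi(w)$ for the average presence probability.

Define the mean detection curve and its logarithm by

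$$
F(t)=\int H(t+u)\,dG(u),\qquad \Lambda(t)=\log F(t).
$$

Let $P_k(t)$ be the probability that $y=k$ at an occupied site with $\theta^\top x=t$, and let $P_+=P_1+\dots+P_T$.

Since $H'=H(1-H)$, the derivative $H^{(j)}$ is a polynomial in $H$ of degree exactly $j+1$ with no constant term. So $H,\dots,H^{(T-1)}$ and the binomial probabilities of $1,\dots,T$ are two bases of the same space of polynomials. Integrating over $u$ gives

$$
(P_1,\dots,P_T)^\top=B\,(F,F',\dots,F^{(T-1)})^\top \tag{2}
$$

for a known invertible matrix $B$. For $T=3$,

$$
P_1=\tfrac32(F'+F''),\qquad P_2=\tfrac32(F'-F''),\qquad P_3=F-\tfrac32F'+\tfrac12F''.
$$

Put $\zeta=(\Lambda',\dots,\Lambda^{(T-1)})$. By (2), $P_k=e^{\Lambda}p_k(\zeta)$ and $P_+=e^\Lambda p_+(\zeta)$ for known polynomials $p_k$ and $p_+$. With $\pi_k=p_k/p_+$, the conditional likelihood of the sites with a detection is

$$
L_1(\theta,\Lambda)=\prod_{i\in A}\pi_{y_i}\{\zeta(\theta^\top x_i)\}. \tag{3}
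$$

It does not involve $\psi$, and it is unchanged when a constant is added to $\Lambda$.

### 2.1 Identifiability

For $T\ge3$, let

$$
s_0=\frac yT,\qquad s_1=\frac{y(T-y)}{T(T-1)},\qquad s_2=\frac{y(T-y)(T-2y)}{T(T-1)(T-2)} .
$$

These statistics vanish at $y=0$, and binomial factorial moments give $E(s_j\mid w)=\psi(w)F^{(j)}(\theta^\top x)$. The observable ratios $R_j(x)=E(s_j\mid x,y>0)/E(s_0\mid x,y>0)$ therefore satisfy

$$
R_1=\Lambda'(\theta^\top x),\qquad R_2-R_1^2=\Lambda''(\theta^\top x),\qquad\text{so that}\qquad \nabla R_1=(R_2-R_1^2)\,\theta. \tag{4}
$$

The last equation contains neither $G$ nor $\psi$. To use it, write $x=(x_1,x_2)$, where $x_1$ is scalar and $x_2$ holds any other detection covariates, and assume the following.

**(C1)** $\theta_1\ne0$; the distribution of $x_1$ given $x_2$ has no atoms; and no non-zero linear combination of $x$ is almost surely constant.

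We call two parameter values *equivalent* if they give the same distribution of $(w,y)$.

**Proposition 1.**

*(a) Let $T\ge3$ and assume (C1). The distribution of $y$ given $x$ and $y>0$ determines $\theta$ and $G$. The distribution of $(w,y)$ also determines $\psi(w)$ almost surely.*

*(b) Let $T\le2$. For every $G$ and every $c>1$, the function $F(t/c)^c$ is the mean detection curve of a distribution $G_c$. Put $\psi_c(w)=\psi(w)F(\theta^\top x)^{1-c}$. Then $(c\theta,G_c,\psi_c)$ is equivalent to $(\theta,G,\psi)$ whenever $\psi_c\le1$. This holds for all $c$ near one if $x$ is bounded and $\sup\psi<1$.*

*(c) Let $T$ be arbitrary. Suppose that $x$ takes finitely many values, each with a different $\theta^\top x$, that $\sup\psi<1$, and that $G$ has a density bounded below by a positive constant on some interval. Then for all $\theta^*$ near $\theta$ and all functions $r(x)$ near one, some $(\theta^*,G^*,r\psi)$ is equivalent to $(\theta,G,\psi)$.*

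Part (a) needs no large covariate range, no condition on $G$, and no covariate that affects detection without affecting presence. It recovers $P_+$ from the detected units alone. It therefore also removes the non-identifiability of Link (2003) from the corresponding capture–recapture model with a continuous individual covariate.

The failure in part (b) affects relative as well as absolute occupancy. For example, take $u=0$, $\theta=1$, $x\in[0,2]$ and $\psi(x)=0.4H(x)^{1/2}$, so that presence increases with $x$. With two visits, exactly the same distribution arises from the constant $\psi_{3/2}=0.4$ and from the decreasing function $\psi_2(x)=0.4H(x)^{-1/2}$.

### 2.2 Estimation

From now on $T\ge3$. Write $v=\theta^\top x$ and add two conditions.

**(C2)** The covariate $x$ has a known bound, $\theta$ lies in a known compact set $\Theta$, and $\psi\ge\psi_{\min}$ for some $\psi_{\min}\in(0,1)$. The index $v$ has a density $f$ on an interval $\mathcal V=[v_0,v_1]$ that lies between two positive multiples of $(v-v_0)^{\kappa_0}(v_1-v)^{\kappa_1}$, for some $\kappa_0,\kappa_1\ge0$.

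**(C3)** For no $\delta\neq0$ is $\delta^\top x$ almost surely a step function of $v$ with finitely many steps.

Condition (C3) is automatic when $x$ has a joint density. For a grouping factor, it asks that the ranges of $v$ overlap between groups.

Estimation has three steps. A star marks quantities computed from a candidate value $(\theta^*,G^*)$.

*Step 1: a pilot fit.* For $\theta^*\in\Theta$ and arbitrary $G^*$, let

$$
Q_n(\theta^*,G^*)=\frac1n\sum_{i\in A}\sum_{k=1}^T\big[\mathrm I(y_i=k)-\pi_k\{\zeta^*(\theta^{*\top}x_i)\}\big]^2 .
$$

Let $\mathcal C_n$ be the set of candidates with $Q_n\le\inf Q_n+(\log n)^4/n$. Choose any member, for instance a finite mixture.

*Step 2: one scoring step.* Let $J=\lceil(\log n)^2\rceil$, and choose $M$ with $|\theta^{*\top}x|\le M-1$ for all $\theta^*\in\Theta$. Replace the pilot $\Lambda^*$ by its Chebyshev expansion on $[-M,M]$, truncated at degree $J$. Take one Fisher scoring step for (3) in $\theta$ and the $J$ non-constant coefficients. Denote the result by $(\widehat\theta,\widehat\Lambda)$, and the conditional Fisher information matrix of the sample by $\widehat{\mathcal I}$.

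*Step 3: weighting.* For a bounded function $a$, consider its mean over occupied sites,

$$
\tau=\tau(a)=E\{a(w)\psi(w)\}/\bar\psi .
$$

If $a$ indicates a habitat, then $\tau/Ea(w)$ is the presence probability in that habitat relative to the overall average. Let $\widehat P_i$ be $e^{\Lambda}p_+(\zeta)$ evaluated with $\widehat\Lambda$ at $\widehat\theta^\top x_i$, and set

$$
\widehat\tau=\frac{\sum_{i\in A}a(w_i)/\widehat P_i}{\sum_{i\in A}1/\widehat P_i}.
$$

The undetermined constant in $\widehat\Lambda$ cancels from this ratio.

**Proposition 2.** *Assume (C1)–(C3). For every $G$, the estimator $(\widehat\theta,\widehat\tau)$ is asymptotically linear, and $\sqrt n(\widehat\theta-\theta,\widehat\tau-\tau)$ has a centred normal limit. The asymptotic variances are consistently estimated by the $\theta$-block of $\widehat{\mathcal I}^{-1}$ and by*

$$
\widehat{\rm var}(\widehat\tau)=\frac{\sum_{i\in A}\{a(w_i)-\widehat\tau\}^2/\widehat P_i^2}{(\sum_{i\in A}1/\widehat P_i)^2}+(\nabla\widehat\tau)^\top\widehat{\mathcal I}^{-1}(\nabla\widehat\tau), \tag{5}
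$$

*where the gradient is with respect to the parameters of Step 2. If also $\sup\psi<1$ and the support of $G$ has a finite limit point, then both estimators attain the semiparametric efficiency bound of model (1).*

Ordinary two-sided Wald intervals are thus available for comparisons between habitats, whatever the distribution of the site effect. The efficiency statement covers every continuous $G$.

### 2.3 The average presence probability

It remains to estimate the scale of $\psi$. First suppose, as most analyses do, that $\psi(w)=H(\gamma^\top z)$. The vector $z$ includes an intercept and may share all its covariates with $x$. Adapting the weighted likelihood of Lele and Keim (2006), let $\widehat\gamma$ maximize

$$
\widehat\tau\{\log H(\gamma^{*\top}z)\}-\log\Big\{\frac1n\sum_{i=1}^nH(\gamma^{*\top}z_i)\Big\} \tag{6}
$$

over a compact set with $\gamma$ in its interior. Put $\widehat\psi=n^{-1}\sum_iH(\widehat\gamma^\top z_i)$.

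**Proposition 3.** *Assume (C1)–(C3) and $\psi(w)=H(\gamma^\top z)$. Suppose that $z$ is bounded, that $E(zz^\top)$ is non-singular, and that some component $z_1$ with $\gamma_1\ne0$ has no atoms given the other components. Then, for every $G$, $\sqrt n(\widehat\gamma-\gamma,\widehat\psi-\bar\psi)$ has a centred normal limit.*

The distributional assumption can therefore be removed from the standard random-effects occupancy regression without losing the parametric rate. Here the level of occupancy is inferred from the curvature of the logistic presence model, a reliance that Hastie and Fithian (2013) criticize for presence-only data. We therefore also give an estimator that uses no presence model. It is the smallest Horvitz–Thompson estimate among the well-fitting candidates:

$$
\tilde\psi=\inf_{(\theta^*,G^*)\in\mathcal C_n}\ \frac1n\sum_{i\in A}\frac1{P_+^*(\theta^{*\top}x_i)} .
$$

For $u_0<u_1$, put $W(z)=(z+e^{u_0})(z+e^{u_1})(z-e^{-v_0})(z-e^{-v_1})$ and

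$$
\omega=\int_{-e^{u_0}}^{0}\frac{dz}{\sqrt{W(z)}}\Bigg/\int_{-e^{u_0}}^{e^{-v_1}}\frac{dz}{\sqrt{W(z)}}\ \in(0,1). \tag{7}
$$

**Proposition 4.** *Fix $\theta$ and the covariate distribution, and assume (C1)–(C3).*

*(a) For every $G$ and $\psi$, $\tilde\psi\to\bar\psi$ in probability.*

*(b) Any upper confidence limit for $\bar\psi$ with coverage at least $1-\alpha$ throughout model (1) is at least $\bar\psi/\operatorname{ess\,sup}\psi$ with probability at least $1-\alpha$.*

*(c) Suppose that $G$ is known to be supported on $[u_0,u_1]$, and compute $\tilde\psi$ with the candidates restricted accordingly. For every $\eta>0$,*

$$
\sup_{G,\psi}\Pr\big(|\tilde\psi-\bar\psi|>n^{-\omega/2+\eta}\big)\to0,
$$

*whereas every estimator $\check\psi$ satisfies*

$$
\liminf_{n\to\infty}\ \sup_{G,\psi}\Pr\big(|\check\psi-\bar\psi|>n^{-\omega/2-\eta}\big)\ge\tfrac12 .
$$

*The lower bound holds even if $\theta$ is known and $\psi$ is known to be constant.*

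Part (b) adapts an argument of Mao and Lindsay (2007). It says that, if almost undetectable sites cannot be excluded, a uniformly valid upper limit can exploit only the constraint $\psi\le1$. Part (c) shows that the minimax rate for bounded site effects is $n^{-\omega/2+o(1)}$. For example, $v\in[-2,2]$ and $u\in[-1,1]$ give $\omega\approx0.66$, a rate close to $n^{-1/3}$. Without the covariate, the same bounds on $u$ do not even give identifiability.

## 3 Abundance data: Poisson mixtures

For counts, the analogue of (1) is

$$
y_i\mid w_i\ \sim\ \{1-\psi(w_i)\}\,\mathrm I(0)+\psi(w_i)\int\mathrm{Poisson}(e^{\theta^\top x_i+u})\,dG(u). \tag{8}
$$

Fix an integer $T\ge3$ and group the counts as $0,1,\dots,T-1$ and "$T$ or more". Now take $F(t)=\int\{1-\exp(-e^{t+u})\}\,dG(u)$, so that $P_+=F$.

The ungrouped probabilities satisfy $F'=P_1$ and $P_k'=kP_k-(k+1)P_{k+1}$. Thus $F^{(j)}$ is a linear combination of $P_1,\dots,P_j$ in which $P_j$ has a non-zero coefficient. Hence (2) holds for the grouped counts, with a different invertible $B$. Equation (4) holds with $s_0=\mathrm I(y>0)$, $s_1=\mathrm I(y=1)$ and $s_2=\mathrm I(y=1)-2\mathrm I(y=2)$.

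**Proposition 5.**

*(a) Propositions 1(a), 2, 3, 4(a) and 4(b) hold under model (8), with efficiency understood relative to the grouped counts.*

*(b) Proposition 1(a) holds under model (1) when $H(t)$ is replaced by $1-\exp(-e^t)$.*

Complete Poisson counts identify $G$ without covariates (Mao and Lindsay, 2007). Part (a) adds root-$n$ inference from as few as four count classes, with no moment condition on the intensities. Part (b) covers presence–absence records generated by Poisson encounters, so the sufficiency of three visits is not peculiar to the logit link.

## 4 Discussion

The results have a direct implication for survey design. When detection is modelled by site covariates, at least three visits should be made and at least one continuous predictor of detection should be recorded. Comparisons of occupancy between habitats then need no choice of mixing distribution. The overall level of occupancy is harder to estimate, and Propositions 3 and 4 show what each further assumption gains.

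One structural assumption remains. Among occupied sites, the site effect must be additive on the link scale and independent of the covariates. Standard random-effects models assume this too. The assumption has testable consequences, since (4) must hold at every $x$ with a single $\theta$, but we have not developed a test.

Our results are asymptotic, and we have not studied finite-sample performance. Information about $\theta$ comes from variation in $R_1$, so weak covariate effects will call for many sites. Covariates that change between visits carry further information, and Proposition 1(b) does not apply to them. Dependence between visits is also outside our model.

## Appendix: Proofs

Let $K=H$ under (1) and $K(t)=1-\exp(-e^t)$ under (8), so that $F(t)=\int K(t+u)\,dG(u)$. In both cases $K$ is a distribution function with bounded derivatives, $K'>0$ and $K'(\infty)=0$. Its characteristic function, $\pi\xi/\sinh\pi\xi$ or $\Gamma(1+i\xi)$, has no zeros, so $F$ determines $G$. Also, every $P_k$ is positive and $1\le P_+/F\le T$. The letters $c$ and $C$ in bounds denote positive constants that may change from line to line.

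### A.1 Regularity of the detection curve

**Lemma 1.**

*(i) For every $G$, $\Lambda$ is analytic on the strip $|\mathrm{Im}\,t|<\pi/4$, where $|\Lambda'|\le\sqrt2$. On the real line, $\Lambda'>0$ and $\Lambda'(\infty)=0$. In particular, $\Lambda'$ is neither constant nor periodic.*

*(ii) For each $j\ge0$, the truncated Chebyshev expansion $\Lambda_J$ satisfies $\sup_{[-M,M]}|\Lambda^{(j)}-\Lambda_J^{(j)}|\le Ce^{-cJ}$, uniformly in $G$.*

*(iii) On the set of all vectors $\zeta(t)$, as $G$ and $t$ vary, the map $\pi=(\pi_1,\dots,\pi_T)$ is bi-Lipschitz and its Jacobian has rank $T-1$.*

*Proof.* (i) On the strip, $K$ is bounded and analytic. We claim that $\mathrm{Re}\,K>0$ and $|K'|\le\sqrt2\,\mathrm{Re}\,K$ there. For $K=H$, this follows from $|\arg H|\le\pi/4$ and $|1-H|\le1$. In the Poisson case, put $s=\mathrm{Re}\,e^t>0$. Then

$$
|K'|\le\sqrt2\,se^{-s}\le\sqrt2(1-e^{-s})\le\sqrt2\,\mathrm{Re}\,K .
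$$

Integration gives $\mathrm{Re}\,F>0$ and $|F'|\le\sqrt2|F|$. On the real line, $F'>0$, $F'(\infty)=0$ and $F(\infty)=1$.

(ii) By (i), $\Lambda-\Lambda(0)$ is uniformly bounded on a fixed Bernstein ellipse around $[-M,M]$. Its Chebyshev coefficients therefore decay geometrically.

(iii) By (i) and Cauchy's estimates, the set has compact closure, and $1\le p_+\le T$ on it. We have

$$
B^{-1}\pi=(1,F'/F,\dots,F^{(T-1)}/F)^\top/p_+,
$$

and $\zeta$ is a polynomial function of the ratios $F^{(j)}/F$. Thus $\pi$ is smooth, with a smooth left inverse, on a neighbourhood of that closure. ∎

### A.2 Proof of Proposition 1

(a) We prove a slightly stronger claim. *If $\Lambda^*$ is any real-analytic function on $\mathbb R$ and*

$$
\Lambda^{*(j)}(\theta^{*\top}x)=\Lambda^{(j)}(\theta^\top x)\quad\text{almost surely, for } j=1,2, \tag{A1}
$$

*then $\theta^*=\theta$ and $\Lambda^{*\prime}=\Lambda'$.*

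For almost every $x_2$, (A1) holds for uncountably many $x_1$. By analyticity it holds for all real $x_1$. Differentiate the equation for $j=1$ in $x_1$ and use the equation for $j=2$. This gives $(\theta_1^*-\theta_1)\Lambda''\equiv0$, so $\theta_1^*=\theta_1$ by Lemma 1(i).

It follows that, for almost every $x_2$,

$$
\Lambda^{*\prime}\{t+(\theta_2^*-\theta_2)^\top x_2\}=\Lambda'(t)\quad\text{for all }t.
$$

Two different values of the shift would make $\Lambda'$ periodic. The shift is therefore almost surely constant, and (C1) gives $\theta_2^*=\theta_2$. This proves the claim.

If $(\theta^*,G^*)$ gives the same conditional distribution as $(\theta,G)$, then (4) yields (A1). So $\theta^*=\theta$ and $F^*$ is proportional to $F$. Both curves tend to one, hence $F^*=F$ and $G^*=G$. Finally, $\psi(w)=\Pr(y>0\mid w)/P_+(\theta^\top x)$.

(b) We use the following characterization of Stieltjes functions (Schilling et al., 2012, Chapter 7). Suppose that a function is positive on $(0,\infty)$, has a limit at $0+$, extends analytically to $\mathbb C\setminus(-\infty,0]$, and has non-positive imaginary part in the upper half-plane. Then it has the form

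$$
\frac{\alpha_0}{z}+\alpha_1+\int_{(0,\infty)}\frac{\sigma(ds)}{z+s},\qquad \alpha_0,\alpha_1\ge0,\quad \sigma\ge0 .
$$

Write $F(t)=\mathcal F(e^{-t})$, where

$$
\mathcal F(z)=\int\frac{e^u}{e^u+z}\,dG(u). \tag{A2}
$$

For $\mathrm{Im}\,z>0$, the integrand has argument in $(-\arg z,0)$. This sector is convex, so $\mathcal F(z)$ lies in it too. Hence $\mathcal F_c(z)=\mathcal F(z^{1/c})^c$ is analytic off $(-\infty,0]$ and also has argument in $(-\arg z,0)$ for $\mathrm{Im}\,z>0$. The characterization therefore applies to $\mathcal F_c$; this closure property of Stieltjes functions is classical.

Since $\mathcal F_c(0+)=1$ and $\mathcal F_c(\infty)=0$, we have $\alpha_0=\alpha_1=0$, and $\sigma(ds)/s$ is a probability measure. Its image under $u=\log s$ is a distribution $G_c$ with mean detection curve $F_c(t)=F(t/c)^c$. Direct calculation gives

$$
\psi_cF_c(c\theta^\top x)=\psi F(\theta^\top x),\qquad \psi_cF_c'(c\theta^\top x)=\psi F'(\theta^\top x).
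$$

By (2), all outcome probabilities agree when $T\le2$.

(c) Let $U$ be a bounded interval on which the density of $G$ is bounded below. Consider the constant function and the functions $u\mapsto H(\theta^{*\top}x+u)^j$, for $1\le j\le T$ and each possible $x$. At $\theta^*=\theta$ they are linearly independent on $U$, because as rational functions of $e^u$ their poles differ in location or order. Their Gram matrix on $U$ thus has a bounded inverse for $\theta^*$ near $\theta$.

Hence there is a linear combination $g$ of these functions such that $dG^*=dG+g(u)\mathrm I(u\in U)\,du$ has total mass one and

$$
r(x)\int H(\theta^{*\top}x+u)^j\,dG^*=\int H(\theta^\top x+u)^j\,dG\quad\text{for all }x\text{ and }1\le j\le T .
$$

Moreover $\sup_U|g|\to0$ as $(\theta^*,r)\to(\theta,1)$. For $(\theta^*,r)$ close enough, $G^*$ is a distribution and $r\psi\le1$. The displayed identities give equivalence. ∎

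### A.3 Information and the pilot fit

Assume (C1)–(C3). Let $G$ range over a weakly compact set $\mathcal G$ of distributions on $\mathbb R$; a single point suffices except in Proposition 4(c). Constants below are uniform over $G\in\mathcal G$ and $\psi\ge\psi_{\min}$. By Lemma 1(i) and Vitali's theorem, weak convergence of $G$ implies locally uniform convergence of all derivatives of $\Lambda$.

Let $\mathcal V_J$ be the interval $\mathcal V$ extended by $J^{-2}$ at each end. For each fixed $j\ge0$ and every polynomial $g$ of degree at most $J$,

$$
\sup_{\mathcal V_J}|g^{(j)}|\le CJ^C\{Eg(v)^2\}^{1/2}. \tag{A3}
$$

To see this, use Markov's inequality $\sup_{\mathcal V}|g'|\le CJ^2\sup_{\mathcal V}|g|$. It shows that $|g|$ is at least half its maximum on a subinterval of length $cJ^{-2}$. By (C2), this subinterval has probability at least $cJ^{-C}$, which bounds $\sup_{\mathcal V}|g|$. Iterating Markov's inequality bounds the derivatives, and Taylor's formula extends the bounds to $\mathcal V_J$.

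For a direction $b=(\delta,h)\in\mathbb R^d\times C^{T-1}(\mathcal V)$, define

$$
\xi_b=\big(h^{(j)}(v)+\delta^\top x\,\Lambda^{(j+1)}(v)\big)_{j=1}^{T-1},\qquad N(b)^2=E|\xi_b|^2 .
$$

Thus $\xi_b$ is the derivative of $\zeta(\theta^\top x)$ when $(\theta,\Lambda)$ moves in the direction $b$.

**Lemma 2.** $\ |\delta|+\sum_{j=1}^{T-1}\{Eh^{(j)}(v)^2\}^{1/2}\le CN(b)$.

*Proof.* By the triangle inequality it suffices to show that $|\delta|\le CN(b)$. The infimum of $N(b)$ over $|\delta|=1$ and all $h$ is continuous in $G$. It is therefore enough to show that it is positive for each $G$.

Suppose not. By compactness of the unit sphere, there are a unit vector $\delta$ and functions $h_m$ with $N(\delta,h_m)\to0$. Since $T\ge3$, both $h_m'$ and $h_m''$ converge in $L^2(f)$. Their limits satisfy

$$
g_1(v)=-\delta^\top x\,\Lambda''(v),\qquad g_2(v)=-\delta^\top x\,\Lambda'''(v)\quad\text{almost surely}.
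$$

The density $f$ is bounded below on compact subsets of $(v_0,v_1)$. So $g_1$ is locally absolutely continuous there, with $g_1'=g_2$.

By Lemma 1(i), $\Lambda''$ has finitely many zeros in $\mathcal V$. Between them, $\varphi=-g_1/\Lambda''$ is locally absolutely continuous. Moreover $\delta^\top x=\varphi(v)$ almost surely, so $g_2=-\varphi\Lambda'''$ almost everywhere. Differentiating $g_1=-\varphi\Lambda''$ now gives $\varphi'\Lambda''=0$. Hence $\varphi$ is a step function, contrary to (C3). ∎

**Lemma 3.** *For large $n$, the following hold with probability at least $1-1/n$.*

*(i) The true value $(\theta,G)$ belongs to $\mathcal C_n$.*

*(ii) For every member of $\mathcal C_n$, the differences $\delta=\theta^*-\theta$ and $h=\Lambda^*-\Lambda$ satisfy*

$$
|\delta|+\max_{1\le j\le T-1}\sup_{\mathcal V}|h^{(j)}|\le n^{-1/2}(\log n)^C .
$$

*(iii) On each compact subset of $\mathbb R$, $h'=o(1)$ uniformly over $\mathcal C_n$.*

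*The same is true if the candidates are restricted to any class containing the true value.*

*Proof.* Abbreviate the true and candidate conditional probability vectors at $x$ by $\pi$ and $\pi^*$. The difference $Q_n(\theta^*,G^*)-Q_n(\theta,G)$ is an average of bounded independent terms. Each has mean

$$
D^2=E\{\psi(w)P_+(v)|\pi^*-\pi|^2\}
$$

and variance at most $CD^2$.

Round $\theta^*$ and the $J$ non-constant Chebyshev coefficients of $\Lambda^*$ to multiples of $n^{-2}$. By Lemma 1, this shows that the functions $\pi^*$ have a $1/n$-net in the supremum norm of size at most $\exp\{C(\log n)^3\}$. Apply Bernstein's inequality and a union bound over the net. With probability at least $1-1/n$, every candidate satisfies

$$
|Q_n(\theta^*,G^*)-Q_n(\theta,G)-D^2|\le D^2/2+C(\log n)^3/n .
$$

This gives (i), and also $D^2\le C(\log n)^4/n$ on $\mathcal C_n$. Since $\psi P_+$ is bounded below, Lemma 1(iii) yields

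$$
E|\zeta^*(\theta^{*\top}x)-\zeta(v)|^2\le C(\log n)^4/n\quad\text{on }\mathcal C_n, \tag{A4}
$$

where the expectation is over $x$ with the candidate held fixed.

Take any sequence of true distributions in $\mathcal G$ and of candidates satisfying (A4). By compactness and Montel's theorem, there is a subsequence along which $G$, $\theta^*$ and $\Lambda^{*\prime}$ all converge, the last locally uniformly on the strip. The limits satisfy (A1). By the claim in Section A.2, $\delta\to0$ and all derivatives $h^{(j)}$, $j\ge1$, tend to zero locally uniformly. As the sequence was arbitrary, this convergence is uniform, which proves (iii).

The mean value theorem now gives $\zeta^*(\theta^{*\top}x)-\zeta(v)=\xi_{(\delta,h)}+o(|\delta|)$, uniformly in $x$. By (A4) and Lemma 2,

$$
|\delta|+\{Eh'(v)^2\}^{1/2}\le C(\log n)^2n^{-1/2}.
$$

Approximate $h$ by a polynomial using Lemma 1(ii), and apply (A3) to its derivative. This proves (ii). ∎

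### A.4 Proof of Proposition 2

The argument combines Le Cam's one-step method with the Riesz representation used in sieve estimation (Shen, 1997). Write $\mathbb E_n$ for the sample mean, and $O_*(r_n)$ for $O_p\{r_n(\log n)^C\}$ with some fixed $C$. Let $\bar v$ be the midpoint of $\mathcal V$. Constants in $\Lambda$ affect neither (3) nor $\widehat\tau$, so we normalize directions by $h(\bar v)=0$.

*Scores and representers.* The conditional score in the direction $b$ is

$$
S_b=\mathrm I(y>0)\,\nabla\log\pi_y\{\zeta(v)\}^\top\xi_b .
$$

It has mean zero given $w$ and $\mathrm I(y>0)$. By Lemma 1(iii), the multinomial information matrix for $\zeta$ is positive definite, and it is continuous on $\mathcal V$. Hence

$$
cN(b)^2\le ES_b^2\le CN(b)^2. \tag{A5}
$$

Let $\mathcal H$ be the $L^2$ closure of these scores. Let $\mathcal H_J$ be the subspace in which $h$ is a polynomial of degree at most $J$. The union of the $\mathcal H_J$ is dense in $\mathcal H$.

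The derivative of $\log P_+(\theta^\top x)$ in the direction $b$ is

$$
e_b=h(v)+\delta^\top x\,\Lambda'(v)+\nabla\log p_+(\zeta)^\top\xi_b .
$$

Put $\dot\tau(b)=-E\{(a-\tau)\psi e_b\}/\bar\psi$. By (C2), $\Pr(v>t)\le Cf(t)$ for $t\in[\bar v,v_1]$ and $\Pr(v<t)\le Cf(t)$ for $t\in[v_0,\bar v]$. Fubini's theorem then gives $E|h(v)|\le CE|h'(v)|$.

By Lemma 2 and (A5), both $\delta$ and $\dot\tau(b)$ are therefore bounded linear functionals of $S_b$. So there are $\phi_\theta\in\mathcal H^d$ and $\phi_\tau\in\mathcal H$ such that

$$
\delta=E(\phi_\theta S_b),\qquad\dot\tau(b)=E(\phi_\tau S_b)\quad\text{for all }b. \tag{A6}
$$

*The scoring step.* Choose polynomial directions $b_1,\dots,b_{d+J}$ whose scores $S=(S_{b_l})$ form an orthonormal basis of $\mathcal H_J$. Use the coordinates

$$
\beta\mapsto(\theta,\Lambda_J)+\sum_l\beta_lb_l .
$$

This is permissible because Fisher scoring is invariant under affine reparametrization. By Lemmas 1(ii) and 3 and (A5), the pilot has coordinates $\tilde\beta=O_*(n^{-1/2})$.

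By Lemma 2, (A3) and (A5), each $b_l=(\delta_l,h_l)$ has $|\delta_l|\le C$, and each fixed derivative of $h_l$ is at most $(\log n)^C$ on $\mathcal V_J$. For $|\beta|\le n^{-1/3}$ and large $n$, the index thus stays in $\mathcal V_J$, and all $\pi_k$ and $P_+$ stay bounded away from zero. On this ball, the log-likelihood contribution $\ell(\beta)$ and the weight $1/P_+$ have derivatives of order up to three bounded by $(\log n)^C$, uniformly in $(w,y)$.

By Lemma 1(ii), replacing $\Lambda_J$ by $\Lambda$ changes these quantities at $\beta=0$ by $O(n^{-2})$. At the true $\Lambda$, the information identity holds and $E(SS^\top)=\mathrm{Id}$. Chebyshev's inequality, applied entry by entry, gives

$$
\mathbb E_n\dot\ell(0)=\mathbb E_nS+O(n^{-1})=O_*(n^{-1/2}),
$$

$$
-\mathbb E_n\ddot\ell(0)=\mathrm{Id}+O_*(n^{-1/2}),\qquad n^{-1}\widehat{\mathcal I}=\mathrm{Id}+O_*(n^{-1/2}).
$$

Taylor's formula gives $\mathbb E_n\dot\ell(\tilde\beta)=\mathbb E_nS-\tilde\beta+O_*(n^{-1})$. Therefore

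$$
\widehat\beta=\tilde\beta+n\widehat{\mathcal I}^{-1}\mathbb E_n\dot\ell(\tilde\beta)=\mathbb E_nS+O_*(n^{-1}).
$$

Let $\Pi_J$ be the orthogonal projection onto $\mathcal H_J$. For any $\phi\in\mathcal H$,

$$
\sum_l\widehat\beta_lE(\phi S_{b_l})=\mathbb E_n\Pi_J\phi+O_*(n^{-1})=\mathbb E_n\phi+o_p(n^{-1/2}), \tag{A7}
$$

because $\phi-\Pi_J\phi$ has mean zero and its variance tends to zero. Together with (A6), this gives $\widehat\theta-\theta=\mathbb E_n\phi_\theta+o_p(n^{-1/2})$.

*The weighted mean.* With our normalization,

$$
\max_i|\widehat P_i/P_+(\theta^\top x_i)-1|=O_*(n^{-1/2}). \tag{A8}
$$

Hence $n^{-1}\sum_{i\in A}1/\widehat P_i\to\bar\psi$ in probability. A Taylor expansion in $\beta$ gives

$$
\frac1n\sum_{i\in A}\frac{a(w_i)-\tau}{\widehat P_i}=\bar\psi\Big\{\mathbb E_n\phi_0+\sum_l\widehat\beta_l\dot\tau(b_l)\Big\}+O_*(n^{-1}),
\qquad
\phi_0=\frac{(a-\tau)\,\mathrm I(y>0)}{\bar\psi P_+(v)} .
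$$

By (A6) and (A7), $\widehat\tau-\tau=\mathbb E_n(\phi_0+\phi_\tau)+o_p(n^{-1/2})$. Since $E\phi_0=0$, joint asymptotic normality follows.

The function $\phi_0$ depends only on $w$ and $\mathrm I(y>0)$, so it is orthogonal to $\mathcal H$. By (A8), $n$ times the first term of (5) tends to $E\phi_0^2$. In the coordinates $\beta$, $n$ times the second term is

$$
\sum_l\dot\tau(b_l)^2+o_p(1)=E(\Pi_J\phi_\tau)^2+o_p(1),
$$

which tends to $E\phi_\tau^2$. The same calculation applies to $\widehat\theta$.

*Efficiency.* Consider paths that do the following simultaneously:

- tilt the covariate distribution and $\Pr(y>0\mid w)$ by bounded functions;
- move $\theta$ to $\theta+\varepsilon\delta$;
- tilt $G$ in proportion to $1+\varepsilon g$, with $g$ bounded.

Along such a path, define $\psi=\Pr(y>0\mid w)/P_+$. It stays in $(0,1)$ for small $\varepsilon$ because $\sup\psi<1$. The first kind of perturbation gives scores that are dense among the centred square-integrable functions of $(w,\mathrm I(y>0))$. The other two give $S_{(\delta,h)}$ where, up to a constant,

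$$
h=F^{-1}\int K(\cdot+u)g(u)\,dG(u).
$$

These $h$ are dense in $C^{T-1}(\mathcal V)$. To see this, let a continuous linear functional $\mathcal D$ annihilate all the functions $Fh$. The analytic function $u\mapsto\mathcal DK(\cdot+u)$ vanishes on the support of $G$, which has a finite limit point, so it vanishes identically. Differentiate in $u$ and take Fourier transforms. Since the transform of $K'$ has no zeros, $\mathcal D(e^{i\xi\,\cdot})=0$ for all real $\xi$. Thus $\mathcal D$ annihilates polynomials, and $\mathcal D=0$.

The closure of this linear tangent set therefore contains $\phi_\theta$ and $\phi_0+\phi_\tau$. These are gradients of $\theta$ and $\tau$, by (A6) and the identity

$$
\tau=\frac{E\{a\,\mathrm I(y>0)/P_+\}}{E\{\mathrm I(y>0)/P_+\}} .
$$

They are thus the efficient influence functions. An estimator that is asymptotically linear in the efficient influence function is regular and efficient (van der Vaart, 1998, Lemma 25.23). ∎

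### A.5 Proof of Proposition 3

By (A8) and the uniform law of large numbers, (6) and its first two derivatives converge uniformly to their population versions. The limit is the expected log-likelihood, over occupied sites, of the correctly specified family of densities $H(\gamma^{*\top}z)/EH(\gamma^{*\top}z)$.

At any maximizer, $1+e^{-\gamma^{*\top}z}=c(1+e^{-\gamma^\top z})$ almost surely, for some $c>0$. For almost every value of the other components, analyticity extends this identity to all real $z_1$. Letting $z_1\to\pm\infty$ shows that $\gamma_1^*$ has the sign of $\gamma_1$ and that $c=1$. So $\gamma^*=\gamma$, and $\widehat\gamma$ is consistent.

Put $a=\{1-H(\gamma^\top z)\}z$. The limiting Hessian at $\gamma$ is $-\Sigma$, where $\Sigma$ is the covariance matrix of $a$ over occupied sites. If $\delta^\top a$ equals a constant $c_0$, then $\delta^\top z=c_0(1+e^{\gamma^\top z})$ for all real $z_1$. This forces $c_0=0$ and then $\delta=0$. So $\Sigma$ is non-singular.

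Expanding the score equation gives

$$
\widehat\gamma-\gamma=\Sigma^{-1}\big\{\widehat\tau(a)-\mathbb E_n(a\psi)/\mathbb E_n\psi\big\}+o_p(n^{-1/2}).
$$

Both terms in braces are asymptotically linear estimators of $\tau(a)$. The result for $\widehat\gamma$ follows, and a Taylor expansion gives the result for $\widehat\psi$. ∎

### A.6 Proof of Proposition 4

For a member of $\mathcal C_n$, put $c^*=F^*(\bar v)/F(\bar v)$. By Lemmas 1 and 3(ii), uniformly over $\mathcal C_n$,

$$
F^*=c^*F\{1+O_*(n^{-1/2})\}\ \text{ on }\mathcal V,\qquad P_+^*(\theta^{*\top}x)=c^*P_+(v)\{1+O_*(n^{-1/2})\}.
$$

Since $\mathbb E_n\{\mathrm I(y>0)/P_+(v)\}=\bar\psi+O_p(n^{-1/2})$, it follows that

$$
\frac1n\sum_{i\in A}\frac1{P_+^*(\theta^{*\top}x_i)}=\frac{\bar\psi}{c^*}\{1+O_*(n^{-1/2})\}. \tag{A9}
$$

(a) By Lemma 3(i), $\sup_{\mathcal C_n}c^*\ge1$ with probability tending to one. For fixed $t$, Lemma 3(iii) gives $1\ge F^*(t)=c^*F(t)\{1+o_p(1)\}$, uniformly over $\mathcal C_n$. As $F(t)$ can be taken arbitrarily close to one, $\sup_{\mathcal C_n}c^*\to1$ in probability. Now apply (A9).

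(b) Let $s=\operatorname{ess\,sup}\psi$. Replace $\psi$ by $\psi/s$, and replace $G$ by $sG$ plus a mass $1-s$ at $-m$. The average presence probability becomes $\bar\psi/s$. For fixed $n$, the distribution of the sample converges in total variation to the original one as $m\to\infty$. The coverage inequality passes to the limit.

(c) The proof uses harmonic measure, as in deterministic bounds for analytic continuation (see Grabovsky and Hovsepyan, 2019). Let

$$
\Gamma_0=[-e^{u_1},-e^{u_0}],\qquad\Gamma_1=[e^{-v_1},e^{-v_0}],
$$

and let $\Omega$ be the Riemann sphere with both intervals removed. Let $\omega(z)$ be the continuous function that is harmonic on $\Omega$, equal to zero on $\Gamma_0$ and equal to one on $\Gamma_1$.

The branch of $W^{-1/2}$ that is positive between the intervals is single-valued on $\Omega$. It is $O(z^{-2})$ at infinity and purely imaginary along both intervals. So $\mathrm{Re}\int_{-e^{u_0}}^zW^{-1/2}$ is single-valued, harmonic and constant on each interval. It is therefore proportional to $\omega(z)$, and $\omega(0)$ is the number $\omega$ in (7).

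*Upper bound.* Take $\mathcal G$ to be all distributions on $[u_0,u_1]$. Then $c^*$ is bounded away from zero and infinity. In the notation of (A2), the function $\mathcal F^*-c^*\mathcal F$ is analytic off $\Gamma_0$, equals $1-c^*$ at zero, and is $O_*(n^{-1/2})$ on $\Gamma_1$.

Fix $\epsilon\in(0,\omega)$. The set $\{\omega(z)\ge\epsilon\}$ is at a positive distance from $\Gamma_0$, so the function is uniformly bounded on it. Apply the maximum principle to its log-modulus on $\{\epsilon<\omega(z)<1\}$. This gives

$$
|1-c^*|=O_*\big(n^{-(\omega-\epsilon)/\{2(1-\epsilon)\}}\big),
$$

uniformly over $\mathcal C_n$, $G$ and $\psi$. Take $\epsilon$ small and use (A9).

*Lower bound.* Let $\Phi$ map $\Omega$ conformally onto an annulus $\rho<|\Phi|<1$, with $|\Phi(z)|=\rho^{\omega(z)}$ and $\Phi(0)>0$. Uniqueness of this map gives $\Phi(\bar z)=\overline{\Phi(z)}$. The boundary values of $\Phi$ on the two sides of $\Gamma_1$ therefore have product $\rho^2$. Consequently $\Phi^m+\rho^{2m}\Phi^{-m}$ has the same boundary values on both sides, and extends analytically across $\Gamma_1$ for each integer $m\ge1$.

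Let $\chi$ map the complement of $\Gamma_0$ conformally onto the unit disc, with $\chi(\infty)=0$ and $\chi(0)>0$. Define

$$
g_m=\chi\cdot(\Phi^m+\rho^{2m}\Phi^{-m}).
$$

This function is analytic off $\Gamma_0$, real on the rest of the real line, and zero at infinity. It satisfies

$$
|g_m(z)|\le2\rho^{m\omega(z)}\le2,\qquad g_m(0)\ge\chi(0)\rho^{m\omega}. \tag{A10}
$$

Apply Cauchy's formula on rectangles shrinking to $\Gamma_0$, and take a weak-star limit of the boundary values. We obtain $g_m(z)=\int_{\Gamma_0}\mu_m(s)(z-s)^{-1}ds$ for a real function $\mu_m$ with $|\mu_m|\le2/\pi$. Substituting $s=-e^u$ gives

$$
g_m(e^{-t})=\int_{u_0}^{u_1}H(t+u)\,\mu_m(-e^u)\,du,\qquad g_m(0)=\int_{u_0}^{u_1}\mu_m(-e^u)\,du .
$$

Take a constant $\psi_0\in(\psi_{\min},1)$ and let $G_0$ be uniform on $[u_0,u_1]$. For a small fixed $\varepsilon_0>0$, define a constant $\psi_m$ and a distribution $G_m$ on $[u_0,u_1]$ by

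$$
\psi_m\,dG_m=\psi_0\,dG_0+\varepsilon_0\,\mu_m(-e^u)\,du .
$$

These are admissible parameter values for every $m$. By (A10), $\psi_m-\psi_0\ge c\rho^{m\omega}$.

Fix $\epsilon\in(0,1/2)$. On a neighbourhood of $\Gamma_1$ we have $\omega(z)>1-\epsilon$. By (A10) and Cauchy's estimates, $g_m(e^{-t})$ and its first $T-1$ derivatives are $O(\rho^{m(1-\epsilon)})$ on $\mathcal V$. By (2), the outcome probabilities under the two parameter values differ by the same order. They are bounded below under $(\psi_0,G_0)$, so the chi-squared divergence per site is $O(\rho^{2m(1-\epsilon)})$.

Let $m$ be the least integer with $\rho^{m(1-2\epsilon)}\le n^{-1/2}$. The total variation distance between the two sample distributions then tends to zero, while

$$
\psi_m-\psi_0\ge c\,n^{-\omega/\{2(1-2\epsilon)\}} .
$$

For small $\epsilon$ and large $n$, this exceeds $2n^{-\omega/2-\eta}$. No estimate can then be within $n^{-\omega/2-\eta}$ of both values. The two error probabilities sum to at least $1-o(1)$, which proves the bound. ∎

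### A.7 Proof of Proposition 5

(a) The proofs of these statements used only (2), (4), Lemma 1 and the properties listed at the start of the Appendix. All of them hold for the grouped Poisson counts.

(b) Let $F$ be as in Section 3. At an occupied site, the probability of a detection within the first $j$ visits is $F(\theta^\top x+\log j)$. Write $\Delta_sg=g(\cdot+s)-g$, $l_2=\log2$ and $l_3=\log3$. By exchangeability of the visits, the conditional distribution of $y$ determines $\Delta_{l_j}\Lambda(\theta^\top x)$ for $j=2,3$. Each $\Delta_{l_j}\Lambda$ is positive and tends to zero at $+\infty$, so it is neither constant nor periodic.

Suppose that $(\theta^*,G^*)$ gives the same conditional distribution. For almost every $x_2$, analyticity gives $\Delta_{l_j}\Lambda^*(\theta^{*\top}x)=\Delta_{l_j}\Lambda(\theta^\top x)$ for all real $x_1$. In particular $\theta_1^*\ne0$. Regard $\lambda=\Lambda(\theta^\top x)$ and $\lambda^*=\Lambda^*(\theta^{*\top}x)$ as functions of $x_1$. Then $\Delta_{l_j/\theta_1}\lambda=\Delta_{l_j/\theta_1^*}\lambda^*$ for $j=2,3$. Eliminating $\lambda^*$ and differentiating gives

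$$
\big(\Delta_{l_2/\theta_1}\Delta_{l_3/\theta_1^*}-\Delta_{l_3/\theta_1}\Delta_{l_2/\theta_1^*}\big)\lambda'=0 .
$$

The Fourier multiplier of this operator is entire. Its cubic Taylor coefficient is a non-zero multiple of $(l_2-l_3)(1/\theta_1-1/\theta_1^*)$. If $\theta_1^*\ne\theta_1$, its real zeros are therefore isolated, and they support the distributional Fourier transform of the bounded function $\lambda'$.

Convolve $\lambda'$ with a Schwartz function whose transform is supported near just one zero $\xi$ and equals one around it. The result is a polynomial times $e^{i\xi x_1}$. It tends to zero as $\theta_1x_1\to\infty$, because $\lambda'$ does, so it vanishes. As this holds for every zero, $\lambda'\equiv0$, which contradicts Lemma 1(i). Hence $\theta_1^*=\theta_1$.

The shift argument of Section A.2, applied to $\Delta_{l_2}\Lambda$, now gives $\theta^*=\theta$. Then $\Lambda^*-\Lambda$ is periodic and tends to zero at $+\infty$, so it vanishes. This identifies $G$, and $\psi$ follows as before. ∎
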